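\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Optimal Bound on the Solution Sets\\
of One-Variable Word Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nowotka and Saarela showed that a one-variable word equation with more than
three solutions has infinitely many. We give a short, self-contained proof of
their theorem. Like them, we shorten the equation by cutting it. The new step
is to show, with $2 \times 2$ matrices, that a suitable cut preserves the empty
solution. The theorem then follows by a direct induction that needs no results
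on periodicity or on the structure of solution sets.
\end{abstract}

\section{Introduction}

A polynomial equation in one unknown can have any finite number of roots.
Word equations in one unknown are much more rigid: however long the equation
is, a finite solution set has at most three elements.

This took a long time to establish. D\k{a}browski and Plandowski~\cite{DaPl11}
gave a bound logarithmic in the length of the equation, and Laine and
Plandowski~\cite{LaPl11} gave one logarithmic in the number of occurrences of
the variable. Nowotka and Saarela found an equation with exactly three
solutions~\cite{NoSa18ijfcs} and then proved the matching upper
bound~\cite{NoSa18icalp,NoSa22}. From it they obtained the first constant bound
for independent systems of constant-free equations in three variables.
We know of no other proof of their theorem. The comparisons below refer to the
version in~\cite{NoSa18icalp}.

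That proof takes a shortest counterexample with the empty solution and cuts off
a part of it. The difficulty is that the shortened equation is not known to
have the empty solution. To get around this, the equation is projected to a
binary alphabet. The projection may have infinitely many solutions, in which
case its periodic structure is used to find a second cut, and the result of
that cut is recoded in blocks of fixed length. Structure theorems
from~\cite{DaPl11} and~\cite{LaPl11} are needed along the way.

In this article, we remove the difficulty: a suitable cut does preserve the
empty solution (Lemma~\ref{lem:empty}). The equation therefore falls into two
shorter ones, both with the four solutions we started from, and induction shows
that all powers of one of these solutions are solutions. The projection, the
periodicity analysis, the second cut, the block coding and both structure
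theorems become unnecessary. We also read the cut directly from the comparison
of highest points, whereas~\cite{NoSa18icalp} locates it by a second argument.

We build on two sources of ideas. The first is the method of sums and heights,
introduced by Saarela~\cite{Sa17} and adapted to one-variable equations
in~\cite{NoSa18icalp}. Lemmas~\ref{lem:heights}--\ref{lem:cut} are streamlined
forms of arguments in the latter article, and the reduction to the empty
solution and the recoding by zero-sum words also come from there. The second is
the Freiheitssatz of Magnus~\cite{Ma30}. Lemma~\ref{lem:empty} is a statement
of that kind, and indexing letters by their heights is Magnus's device. Proving
such statements by solving an equation in a larger group is also a known idea;
see~\cite{GeRo62,Le62} and, for monoids,~\cite{SqWr83}. Our proof of the bound
three does not assume any of these results.

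\section{Preliminaries}

Let $\Gamma$ be a finite alphabet of \emph{constants} or \emph{letters}, and
let $X$ be a variable. A \emph{symbol} is a letter or $X$. The empty word is
$\eps$, and $u \sqsubset v$ means that $u$ is a proper prefix of $v$. For
$U \in (\Gamma \cup \{X\})^*$ and $x \in \Gamma^*$, we write $|U|_X$ for the
number of occurrences of $X$ in $U$, and $U(x)$ for the result of replacing
each of them by $x$.

An \emph{equation} is a pair $(U, V)$ of words over $\Gamma \cup \{X\}$, and a
\emph{solution} is a word $x \in \Gamma^*$ with $U(x) = V(x)$. The equation is
\emph{trivial} if $U = V$. We call it \emph{balanced} if $|U| = |V|$ and
$|U|_X = |V|_X$, and then $|U|$ is its \emph{length}. The formula
$|U(x)| = |U(\eps)| + |U|_X |x|$ gives two facts that we use freely. An
equation with two solutions of different lengths is balanced, and a balanced
equation satisfies $|U(x)| = |V(x)|$ for every $x$.

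\begin{example}[\cite{NoSa18ijfcs}] \label{exa:three}
    Let $z = abaabbab$. The solutions of
    \[
        (X \, aXb \, X \, aabb \, ab \, aXb \, z, \;
         z \, aXb \, ab \, aabb \, X \, aXb \, X)
    \]
    are $\eps$, $ab$ and $z$. Thus the bound three cannot be lowered.
\end{example}

The following observation is standard.

\begin{lemma} \label{lem:prefix}
    Of any two solutions of a nontrivial equation, one is a prefix of the other.
\end{lemma}

\begin{proof}
    Cancel the longest common prefix of the two sides. If a side becomes empty,
    then only $\eps$ can be a solution. If the sides now begin with different
    constants, there is no solution. Otherwise one side begins with $X$, and the
    other equals $v$ or begins with $vX$, where $v \in \Gamma^+$. Every solution
    $x$ is then a prefix of $vx$, and hence of the infinite word $vvv \dotsm$.
\end{proof}

\section{Sums and heights}

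In this section and the next two, every letter has a fixed integer
\emph{weight}, and $X$ has weight zero. Different letters may have the same
weight. Let $\Sigma(U)$ be the total weight of the symbols of $U$, and call $U$
\emph{zero-sum} if $\Sigma(U) = 0$. The \emph{height} of an occurrence of a
symbol in $U$ is the total weight of the prefix that ends with this occurrence.

For $u \in \Gamma^+$, let $H(u)$ be the largest height in $u$. The leftmost
letter of that height is the \emph{peak} of $u$. We set $H(\eps) = -\infty$.

Substituting a zero-sum word $x$ for $X$ has a simple effect on heights. The
constants keep their heights, and an $X$ of height $t$ turns into a copy of $x$
with all heights increased by $t$.

\begin{lemma} \label{lem:heights}
    Let $(U, V)$ have two zero-sum solutions of different lengths. Then the
    heights of the occurrences of $X$ form the same multiset in $U$ as in $V$,
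    and so do the heights of the constants.
\end{lemma}

\begin{proof}
    Encode a multiset of heights $t$ as the Laurent polynomial $\sum \zeta^t$.
    Let $N_U$ encode the heights of the constants in $U$, and $L_U$ those of the
    occurrences of $X$. For a zero-sum solution $x$, comparing the heights in
    $U(x)$ and $V(x)$ gives
    \[
        N_U + L_U N_x = N_V + L_V N_x.
    \]
    As $N_x(1) = |x|$, this holds for two different polynomials $N_x$.
    Therefore $L_U = L_V$ and $N_U = N_V$.
\end{proof}

\section{Irreducible equations}

A balanced equation of length at least two is \emph{reducible} if it can be
written as $(U_1 U_2, V_1 V_2)$, where $(U_1, V_1)$ and $(U_2, V_2)$ are
balanced and of positive length. Its solutions are then exactly the common
solutions of these two parts. The other balanced equations of length at least
two are \emph{irreducible}. They take the place of the equations in normal form
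of~\cite{NoSa18icalp}.

\begin{lemma} \label{lem:irreducible}
    Let $(U, V)$ be irreducible. After possibly exchanging the sides, every
    nonempty proper prefix of $U$ has more occurrences of $X$ than the equally
    long prefix of $V$. In particular, $U$ begins with $X$, while $V$ begins
    with a constant and ends with $X$.
\end{lemma}

\begin{proof}
    The difference between the two numbers of occurrences changes by at most one
    when the prefixes grow by a symbol. By irreducibility, it is never zero for
    nonempty proper prefixes, so its sign is constant. For the last claim,
    consider the prefixes of lengths $1$ and $|U| - 1$.
\end{proof}

\begin{lemma} \label{lem:zerosum}
    If an irreducible equation has the empty solution and a nonempty zero-sum
    solution, then it has only zero-sum solutions.
\end{lemma}

\begin{proof}
    Let $(U, V)$ be the equation, oriented as in Lemma~\ref{lem:irreducible}.
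    Let $n = |U|_X$ and let $x$ be a solution. For $u \in \Gamma^*$, let $A(u)$
    be the sum of all heights in $u$. Equivalently, every pair of positions
    $i \leq j$ contributes to $A(u)$ the weight of the letter at $i$. Sorting
    the pairs in $U(x)$ according to whether each position comes from a constant
    or from an $X$, we get
    \[
        A(U(x)) = A(U(\eps)) + A(x^n) + h_U |x| + r_U \Sigma(x).
    \]
    Here $h_U$ is the sum of the heights of the occurrences of $X$ in $U$, and
    $r_U$ counts the pairs formed by an $X$ and a constant somewhere to its
    right.

    In the corresponding formula for $A(V(x))$, the first three terms are the
    same, the third by Lemma~\ref{lem:heights}. Hence
    $r_U \Sigma(x) = r_V \Sigma(x)$. By Lemma~\ref{lem:irreducible}, the $i$th
    $X$ occurs no later in $U$ than in $V$, and strictly earlier if $i = 1$.
    Thus $r_U > r_V$, and $\Sigma(x) = 0$.
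\end{proof}

\section{Cutting an equation}

In this section, we find a place where an irreducible equation can be cut, and
then show that the cut preserves the empty solution. The first lemma is the
only step that requires four solutions.

\begin{lemma} \label{lem:cut}
    Let $(U, V)$ be an irreducible equation with zero-sum solutions
    $\eps \sqsubset x_1 \sqsubset x_2 \sqsubset x_3$, in which some $X$ has
    positive height. After possibly exchanging the sides, there are a prefix
    $PX$ of $U$, a proper prefix $Q$ of $V$ and a prefix $y$ of $x_1$ such that
    \begin{itemize}
        \item $P \neq \eps$, and every $X$ in $P$ has height less than
            $\Sigma(P)$;
        \item $x_1$ and $x_2$ are solutions of $(Py, Q)$.
    \end{itemize}
\end{lemma}

\begin{proof}
    Let $w = U(\eps) = V(\eps)$, which is nonempty by
    Lemma~\ref{lem:irreducible}. Let $s > 0$ be the largest height of an $X$,
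    which is the same on both sides by Lemma~\ref{lem:heights}. If $x$ is one of
    the four solutions, then on both sides the constants reach height $H(w)$ and
    the copies of $x$ reach height $s + H(x)$. We say that the \emph{type} of
    $x$ is \emph{low}, \emph{tied} or \emph{high} according as $s + H(x)$ is
    less than, equal to or greater than $H(w)$.

    The peak of $U(x)$ comes from the first constant of height $H(w)$ if $x$ is
    low, from the first $X$ of height $s$ if $x$ is high, and from the earlier
    of these two symbols if $x$ is tied. Write $U = P \alpha U'$, where $\alpha$
    is the symbol that the peak comes from, and write $V = Q \beta V'$ in the
    same way. These factorizations depend only on the type of $x$. The part of
    $U(x)$ before its peak is $P(x)$ if $\alpha$ is a constant. If $\alpha = X$,
    it is $P(x) y$, where $y$ is the part of $x$ before its own peak. The
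    analogous description holds for the equal word $V(x)$.

    We claim that if two of the four solutions share a type, then for this type
    exactly one of $\alpha, \beta$ is $X$. Otherwise both solutions satisfy
    $P(x) = Q(x)$, so $(P, Q)$ is balanced, and irreducibility forces
    $P = Q = \eps$. Then $\alpha$ and $\beta$ are the first symbols of $U$ and
    $V$, which contradicts Lemma~\ref{lem:irreducible}.

    By the claim, at most one of the four solutions is low and at most one is
    high. Since $\eps$ is low and $H(x_1) \leq H(x_2) \leq H(x_3)$, both $x_1$
    and $x_2$ are tied. In particular $H(x_1) = H(x_2)$, so the same word $y$
    precedes their peaks. By the claim and by symmetry, we may assume that for
    the tied type $\alpha = X$ and $\beta$ is a constant. Then $x_1$ and $x_2$
    solve $(Py, Q)$. Finally, $\alpha$ is the first $X$ of height $s$ in $U$, so
    $\Sigma(P) = s > 0$ and every $X$ in $P$ has smaller height.
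\end{proof}

\begin{example}
    If $a$ and $b$ have weights $1$ and $-1$, then the three solutions in
    Example~\ref{exa:three} are low, tied and high, respectively.

    If the weights are $-1$ and $2$, then every nonempty power of $aba$ is a
    tied solution of $(XabXaba, abaXbaX)$. The proof gives $P = Xab$,
    $Q = abaX$ and $y = a$, so the cut produces the equation $(Xaba, abaX)$.
\end{example}

For the second lemma, let $G$ be the group of real matrices
\[
    C = \begin{pmatrix} \lambda & \mu \\ 0 & 1 \end{pmatrix},
    \qquad \lambda > 0.
\]
We need two of its properties.
\begin{enumerate}
    \item[(G1)]
    \emph{For all $A_0, \dots, A_k \in G$ with $k \geq 1$, some $C \in G$
    satisfies $A_0 C A_1 \dotsm C A_k = I$.}
    Indeed, the upper left entry of the product is a positive constant times
    $\lambda^k$, so it equals $1$ for some $\lambda > 0$. For this $\lambda$,
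    the upper right entry is an affine function of $\mu$ with positive slope, so
    it vanishes for some $\mu$.
    \item[(G2)]
    \emph{There is a morphism $M \colon \Gamma^* \to G$ that separates distinct
    words of equal length.}
    Indeed, regard the letters as distinct digits in some base $d$, and let
    $M(b)$ have $\lambda = d$ and $\mu = b$. The upper right entry of
    $M(b_0 \dotsm b_k)$ is then $b_0 + b_1 d + \dots + b_k d^k$.
\end{enumerate}

\begin{lemma} \label{lem:empty}
    Let $(Py, Q)$ have nonempty zero-sum solutions $x \sqsubset x'$, where $y$
    is a prefix of $x$. If every $X$ in $P$ has height less than $\Sigma(P)$,
    and $P(\eps)$ is a prefix of $Q(\eps)$, then $\eps$ is a solution of
    $(Py, Q)$.
\end{lemma}

\begin{proof}
    The idea is that every copy of $x$ reaches a height lower than any in the
    final $y$. By choosing suitable matrices for these low letters, we can erase
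    the copies of $x$ without affecting $y$.

    Write $Q(\eps) = P(\eps) y'$. The equation is balanced, so $|y'| = |y|$, and
    we must show that $y' = y$. Let $s = \Sigma(P)$, and let $c$ be a letter
    that attains the smallest height $m$ in $x$. Since $y$ is a prefix of $x$,
    the letters of the final $y$ in $P(\eps) y$ have height at least $s + m$. By
    Lemma~\ref{lem:heights}, the same is true of the final $y'$ in $P(\eps) y'$,
    and every $X$ in $Q$ has height less than $s$.

    We will choose a matrix $g(b, t) \in G$ for every letter $b$ and integer
    $t$. For a word $u = b_1 \dotsm b_k$ with heights $h_1, \dots, h_k$, we
    write
    \[
        g_t(u) = g(b_1, t + h_1) \dotsm g(b_k, t + h_k),
    \]
    so that $g_t(uv) = g_t(u) \, g_{t + \Sigma(u)}(v)$. First, set
    $g(b, t) = M(b)$ whenever $b \neq c$ or $t \geq s + m$. This ensures that
    $g_s(y) = M(y)$ and $g_s(y') = M(y')$. Next, for $t = s - 1, s - 2, \dots$
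    in turn, choose $g(c, t + m)$ so that
    \[
        g_t(x) = I.
    \]
    This is possible by (G1), because $g(c, t + m)$ occurs in the product
    $g_t(x)$, and all other factors are already defined by the minimality of
    $m$.

    Every $X$ in $P$ or $Q$ has some height $t < s$, so the copy of $x$ that
    replaces it contributes the factor $g_t(x) = I$. As $x$ is zero-sum, we get
    \begin{align*}
        g_0(P(x) y) &= g_0(P(\eps) y) = g_0(P(\eps)) \, M(y), \\
        g_0(Q(x)) &= g_0(Q(\eps)) = g_0(P(\eps)) \, M(y').
    \end{align*}
    Since $P(x) y = Q(x)$, it follows that $M(y) = M(y')$, and $y = y'$ by (G2).
\end{proof}

\section{Main results}

The bound will follow from the next statement, which is suited to induction.

\begin{theorem} \label{thm:powers}
    If an equation has solutions
    $\eps \sqsubset x_1 \sqsubset x_2 \sqsubset x_3$,
    then every power of $x_1$ is a solution.
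\end{theorem}

\begin{proof}
    The equation $E = (U, V)$ is balanced. We use induction on its length, for
    all alphabets at once. If the length is at most one, then $E$ is trivial. If
    $E$ is reducible, we apply the induction hypothesis to its two parts. So let
    $E$ be irreducible.

    Pick a letter $a$ that occurs in $x_1$, say $k \geq 1$ times. Give $a$ the
    weight $|x_1| - k$ and all other letters the weight $-k$. Then $x_1$ is
    zero-sum, and so are $x_2$ and $x_3$ by Lemma~\ref{lem:zerosum}.

    \medskip\noindent
    \emph{Case 1: every $X$ in $U$ and $V$ has height zero.}
    One side ends with $X$ by Lemma~\ref{lem:irreducible}, and
    $U(\eps) = V(\eps)$, so both sides are zero-sum. Divide $U$, $V$ and each
    $x_i$ into blocks, ending a block at every symbol of height zero. Each $X$
    is a block by itself. If $U(x_i)$ is divided by the same rule, its blocks
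    are those of $U$ with every $X$ replaced by the blocks of $x_i$, and
    likewise for $V(x_i)$. Hence, taking the distinct constant blocks as new
    letters, we obtain an equation that has the recoded words
    $\eps \sqsubset x_1 \sqsubset x_2 \sqsubset x_3$ as solutions.

    If the new equation is shorter than $E$, we apply the induction hypothesis
    to it and expand the blocks again. If it is not, then all letters of the
    nonempty word $U(\eps) = V(\eps)$ have weight zero. By the choice of
    weights, $a$ is then the only constant in $E$, and $k = |x_1|$, that is,
    $x_1 \in a^*$. As $E$ is balanced, every word in $a^*$ is a solution.

    \medskip\noindent
    \emph{Case 2: some $X$ has nonzero height.}
    Negating all weights if necessary, we may assume that this height is
    positive. Take $P, Q, y$ from Lemma~\ref{lem:cut}, write $U = PXU'$ and
    $V = QV'$, and let
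    \[
        E_1 = (Py, Q), \qquad E_2 = (XU', yV').
    \]
    The equation $E_1$ has the solutions $x_1$ and $x_2$, so it is balanced.
    Thus $P(x_3) y$ and $Q(x_3)$ are equally long prefixes of $U(x_3) = V(x_3)$,
    and $x_3$ solves $E_1$. Similarly, $P(\eps)$ and $Q(\eps)$ are prefixes of
    $U(\eps) = V(\eps)$ with $|P(\eps)| \leq |Q(\eps)|$, so $\eps$ solves $E_1$
    by Lemma~\ref{lem:empty}.

    If $x$ solves $E_1$, then $V(x) = P(x) y V'(x)$, so $x$ solves $E$ if and
    only if it solves $E_2$. Consequently, $\eps, x_1, x_2, x_3$ solve $E_2$ as
    well. The lengths of $E_1$ and $E_2$ are $|Q| < |V|$ and $|XU'| < |U|$. By
    the induction hypothesis, every power of $x_1$ solves both of them, and
    therefore solves $E$.
\end{proof}

\begin{theorem} \label{thm:main}
    Every finite solution set of a one-variable word equation has at most three
    elements.
\end{theorem}

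\begin{proof}
    We show that an equation with four solutions has infinitely many. This is
    clear if it is trivial. Otherwise, by Lemma~\ref{lem:prefix}, the four
    solutions can be written as
    $x_0 \sqsubset x_0 x_1 \sqsubset x_0 x_2 \sqsubset x_0 x_3$. Replacing $X$
    by $x_0 X$ gives an equation with the solutions
    $\eps \sqsubset x_1 \sqsubset x_2 \sqsubset x_3$. By
    Theorem~\ref{thm:powers}, the original equation has the solution $x_0 x_1^i$
    for every $i \geq 0$.
\end{proof}

The consequence for three variables follows as in~\cite{NoSa18icalp}. Recall
that a system of equations is \emph{independent} if removing any equation
enlarges its solution set, and that a solution is \emph{nonperiodic} if the
values of the variables are not all powers of one word.

\begin{corollary} \label{cor:systems}
    An independent system of constant-free equations in three variables that has
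    a nonperiodic solution consists of at most $17$ equations.
\end{corollary}

\begin{proof}
    It is proved in~\cite{NoSa18ijfcs} that the statement of
    Theorem~\ref{thm:main} implies this bound.
\end{proof}

\section{Conclusion}

We have seen that an equation with the empty solution and three others can be
split or recoded, without losing these solutions, until only trivial and unary
equations remain. The number three enters once, as the number of types in the
proof of Lemma~\ref{lem:cut}, and Example~\ref{exa:three} has one solution of
each type.

Our argument does not improve the constant in Corollary~\ref{cor:systems}.
Hamai~\cite{Ha26} has recently shown that the optimal constant is at least
three, rather than the conjectured two, and has announced a matching upper
bound. It is natural to ask whether the cutting argument can be applied to
several equations at once, and so to independent systems directly.

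\end{document}
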